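\documentclass[a4paper,11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theo}{Theorem}
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\newtheorem{coro}[pro]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\np}{\nabla^\perp}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cW}{\mathcal W}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\Lp}{L^p_{\rm loc}}
\newcommand{\lep}{|\log\ep|}
\newcommand{\step}[1]{\medskip\noindent{\it #1.}}

\title{A Short Derivation of the Coulombian Renormalized Energy\\
from the Ginzburg-Landau Model}
\author{Claude}
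\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a new proof of the theorem of Sandier and Serfaty that identifies the
Coulombian renormalized energy $W$ as the next order $\Gamma$-limit of the
two-dimensional Ginzburg-Landau functional. It covers their whole range of
applied fields, in which the number of vortices diverges and the field is small
compared with $H_{c_2}$.

The lower bound is obtained by completing a square against the logarithm of the
distance to the vortices. It needs the vortex ball estimate only to leading
order, uses no mass displacement, and treats all fields at once. For the upper
bound we paste independent samples of the limiting law and restore neutrality
with independent random points. As a by-product, the estimate on the
fluctuations of the vorticity extends to the whole range of fields.
\end{abstract}

\noindent{\bf keywords:} Ginzburg-Landau, vortices, renormalized energy,
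screening, Gamma-convergence.

\section{Introduction}

The purpose of this paper is to reprove, by a much shorter route, the main
result of Sandier and Serfaty \cite{SS}, namely Theorem~4 there and its full
version, Theorem~5. We recall the objects involved in Sections
\ref{s:W}--\ref{s:GL} and state the results in Section~\ref{s:main}.
Sections \ref{s:method}--\ref{s:tools} describe the method, its relation to
earlier work, and the classical facts that we take for granted. No result of
\cite{SS} or of its companion paper \cite{SS2} is used.

\subsection{The renormalized energy}\label{s:W}

We write $\np=(-\partial_2,\partial_1)$, $B_R=B(0,R)$, and
$\nu_\Lambda=2\pi\sum_{z\in\Lambda}\delta_z$ for a locally finite set
$\Lambda\subset\R^2$. An exponent $1<p<2$ is fixed throughout. For $m>0$, the
class $\cA_m$ consists of the fields $j\in\Lp(\R^2,\R^2)$ such that, for some
$\Lambda$,
\begin{equation}\label{Am}
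\curl j=\nu_\Lambda-m,\qquad \dv j=0,\qquad
\sup_{R>1}\nu_\Lambda(B_R)/|B_R|<\infty .
\end{equation}
Such a field is smooth off $\Lambda$, and $j-\np\log|\cdot-z|$ is smooth near
$z\in\Lambda$. For $\chi$ Lipschitz with compact support, set
\[
W(j,\chi)=\lim_{\eta\to0}\Big(\frac12\int_{\{\dist(\cdot,\Lambda)>\eta\}}
\chi|j|^2+\pi\log\eta\sum_{z\in\Lambda}\chi(z)\Big).
\]
Call an increasing family $U=\{U_R\}_{R>0}$ of bounded open sets \emph{regular}
if the closures intersect in $\{0\}$, $|U_R|$ is left continuous,
$|U_R-U_R|\le C|U_R|$, $|(x+U_R)\triangle U_R|=o(|U_R|)$ for each $x$, and, for
some $\theta<2$,
\begin{equation}\label{reg}
U_R+B_1\subset U_{R+C},\qquad U_{R+1}\subset U_R+B_C,\qquad
|U_{R+1}\setminus U_R|=O(R^\theta).
\end{equation}
Take any cutoffs $\chi_R\ge0$ supported in $U_R$, with $|\nabla\chi_R|\le C$
and $\chi_R=1$ where $\dist(\cdot,U_R^c)\ge1$. The renormalized energy is
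\[
W_U(j)=\limsup_{R\to\infty}W(j,\chi_R)/|U_R| ,
\]
and is written $W$ when $U_R=B_R$. A probability measure on $\Lp$ is
\emph{stationary} if it is invariant under translations.

\subsection{The Ginzburg-Landau model and its mean field}\label{s:GL}

Let $\Omega\subset\R^2$ be smooth, bounded and convex, and let $h=h_{\rm ex}$
be the applied field. For $u\in H^1(\Omega,\mathbb C)$ and
$A\in H^1(\Omega,\R^2)$, with $\nabla_A=\nabla-iA$, the energy, current and
vorticity are
\begin{gather*}
G_\ep(u,A)=\frac12\int_\Omega|\nabla_Au|^2+(\curl A-h)^2
+\frac{(1-|u|^2)^2}{2\ep^2},\\
j(u,A)=(iu,\nabla_Au),\qquad \mu(u,A)=\curl j(u,A)+\curl A .
\end{gather*}
For $0\le m\le1$, let $H_m$ minimize $\int_\Omega|\nabla H|^2+H^2$ under the
constraints $H=1$ on $\partial\Omega$ and $H\ge m$, and let
$\omega(m)=\{H_m=m\}$. Define $\lambda_\Omega$ by
$\min H_0=1-1/(2\lambda_\Omega)$. We always assume that, as $\ep\to0$,
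\begin{equation}\label{range}
\log\lep\ll h-\lambda_\Omega\lep,\qquad h\ll\ep^{-2},\qquad
h/\lep\to\lambda\in[\lambda_\Omega,+\infty],
\end{equation}
and we put
\[
\ep'=\ep\sqrt h,\qquad L=|\log\ep'|,\qquad m_\lambda=1-\frac1{2\lambda}.
\]
For $0\le 2\pi N\le h|\Omega|$ there is a unique $m=m_{\ep,N}\in[\min H_0,1]$
with $hm|\omega(m)|=2\pi N$. Let
\[
h_{\ep,N}=hH_m,\quad \omega_{\ep,N}=\omega(m),\quad
\mu_{\ep,N}=hm\ind_{\omega_{\ep,N}},\quad
G_\ep^N=\pi NL+\tfrac12\|h_{\ep,N}-h\|_{H^1(\Omega)}^2 .
\]
The real number $N_0$ is defined by $m_{\ep,N_0}=1-L/(2h)$, and
$N_0^-=\lfloor N_0\rfloor$, $N_0^+=\lceil N_0\rceil$. (In \cite{SS} these
objects are introduced through minimization problems. The definitions agree, by
\eqref{convex} below.) Finally, with $f(|x|)x/|x|$ the radial vortex of degree
one,
\begin{equation}\label{gamma}
\gamma=\lim_{R\to\infty}\Big(\frac12\int_{B_R}\Big(f'^2+\frac{f^2}{|x|^2}
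+\frac{(1-f^2)^2}2\Big)-\pi\log R\Big).
\end{equation}

\subsection{Main result and its full version}\label{s:main}

Extend the current by zero outside $\Omega$ and set
$\tilde\jmath_{\ep,x}=h^{-1/2}j(u_\ep,A_\ep)(x+\cdot/\sqrt h)$.

\begin{theo}[{\cite[Theorem 4]{SS}}]\label{th1}
Let $h=\lambda\lep$ with $\lambda>\lambda_\Omega$, and let $(u_\ep,A_\ep)$
minimize $G_\ep$. Along a subsequence, the law of $\tilde\jmath_{\ep,x}$, for
$x$ uniform in $\omega(m_\lambda)$, converges weakly to a probability $P$ on
$\Lp$. For $P$-almost every $j$, the field $j$ minimizes $W$ over
$\cA_{m_\lambda}$, and
\[
G_\ep(u_\ep,A_\ep)=G_\ep^{N_0}+h|\omega(m_\lambda)|
\Big(\min_{\cA_{m_\lambda}}W+\frac{m_\lambda\gamma}{2\pi}\Big)+o(h).
\]
\end{theo}

This is a special case of the following $\Gamma$-convergence statement, in which
$P_\ep$ denotes the law of $\tilde\jmath_{\ep,x}$ for $x$ uniform in
$\omega_{\ep,N}$.

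\begin{theo}[{\cite[Theorem 5]{SS}}]\label{th2}
Assume \eqref{range} and let $U$ be any regular family.
\begin{enumerate}
\item Suppose that $|u_\ep|\le1$, that $-\np\curl A_\ep=j(u_\ep,A_\ep)$, and
that $G_\ep(u_\ep,A_\ep)\le\min_\pm G_\ep^{N_0^\pm}+CN_0$. One can choose
$N\in\{N_0^-,N_0^+\}$ so that, along a subsequence, $P_\ep$ converges to a
stationary probability $P$ concentrated on $\cA_{m_\lambda}$, and
\begin{gather}
G_\ep(u_\ep,A_\ep)\ge G_\ep^N+N\Big(\frac{2\pi}{m_\lambda}\int W_U\,dP
+\gamma+o(1)\Big),\label{lb}\\
\|\mu(u_\ep,A_\ep)-\mu_{\ep,N}\|_{W^{-1,p}(\Omega)}\le C_p\sqrt N.\label{fluct}
\end{gather}
\item For every stationary probability $P$ concentrated on $\cA_{m_\lambda}$
and every $N\in\{N_0^-,N_0^+\}$, there are $(u_\ep,A_\ep)$ with $P_\ep\to P$
and
\begin{equation}\label{ub}
G_\ep(u_\ep,A_\ep)\le G_\ep^N+N\Big(\frac{2\pi}{m_\lambda}\int W_U\,dP
+\gamma+o(1)\Big).
\end{equation}
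\item Minimizers of $G_\ep$ satisfy the hypotheses of item 1. For them,
$P$-almost every $j$ minimizes $W_U$ over $\cA_{m_\lambda}$, and
$G_\ep(u_\ep,A_\ep)$ equals the right-hand side of \eqref{lb}, where $G_\ep^N$
may be replaced by $\min_\pm G_\ep^{N_0^\pm}$.
\end{enumerate}
\end{theo}

In \cite{SS} the bound \eqref{fluct} is restricted to $h\le\ep^{-\beta}$ with
$\beta$ small, and \eqref{ub} is stated for squares.

\subsection{Method of proof and connection to earlier works}\label{s:method}

The difficulty is that, once the cost $\pi L$ of each vortex is subtracted, the
energy density is not bounded below. In \cite{SS} this is overcome by the mass
displacement theorem of \cite{SS2}, which rests on a localized ball
construction with an error $O(1)$ per vortex. A second mass displacement is
needed for $W$, large fields require a further two-scale argument, and the
upper bound goes through a screening by rectangles and an approximation of $P$
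by periodic fields. The lectures \cite{Se} follow the same route, and we know
of no other proof. We keep from \cite{SS} the energy splitting, the rule for
choosing $N$, and the use of empirical laws and of the ergodic theorem. The rest
is replaced by three observations.

First, let $\psi=\log_+(1/\dist(\cdot,\Lambda))$. Completing the square
$|j+\np\psi|^2$ produces an explicit nonnegative density $g$, and $W$ is the
average of $g-m\psi$. Removing the singularities of a Coulomb field in this way
goes back to Onsager. For point charges it was used to avoid ball constructions
by Rougerie-Serfaty \cite{RS} and Petrache-Serfaty \cite{PS}, and with nearest
neighbor radii in \cite{LSZ}. Those works subtract the \emph{sum} of the
truncated potentials. We subtract their \emph{maximum}, which stays under
control when vortices of both signs cluster. Comparison potentials glued along
Voronoi cells also appear in the recently announced proofs that the triangular
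lattice minimizes $W$ \cite{OA,MS}, on which we do not rely.

Second, the same square can be completed directly in the Ginzburg-Landau
energy, at distance larger than $\ep'^{1/10}$ from a suitable net of vortices.
Every vortex outside the net then has a surplus of order $L$. Hence the crudest
ball estimate suffices for all vortices except the isolated ones of degree one,
for which a one-vortex bound applies.

Third, $n$ independent points in a region of diameter $\sqrt N$ have Coulomb
energy $O(n\log N)$. We may therefore paste independent samples of $P$, leave a
fraction $\log^{-2}N$ of the background uncompensated, and fill it at random.
Independent copies are pasted in \cite{Le}, after each has been screened, and a
layer of uncorrelated particles is used in \cite{LLS} to correct the boundary
of a crystal.

\subsection{Classical results that we use}\label{s:tools}

Besides textbook analysis and probability, we need the following four facts.

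\begin{itemize}
\item[(A)] \emph{Ergodic theorem} \cite{Be}. If $P$ is stationary, $F\ge0$ is
measurable and $U$ is regular, then $|U_R|^{-1}\int_{U_R}F(j(x+\cdot))\,dx$
converges $P$-a.s.\ to the conditional expectation of $F$ given the invariant
$\sigma$-field. (The case of nonintegrable $F$ follows by truncation and
conditioning.)

\item[(B)] \emph{Ball growth} \cite{Je,Sa}, \cite[Chapter 4]{book}. Given
finitely many closed discs of total radius $r_0$, and $r>r_0$, there are
finitely many disjoint closed discs of total radius $r$ whose interiors cover
them, with the following property. If $B$ is one of the new discs and
$w\in C^1(B,\mathbb C)$ satisfies $|w|\ge t>0$ off the old discs, then
$\frac12\int_B|\nabla w|^2\ge\pi t^2|\deg(w,\partial B)|\log(r/r_0)$.

\item[(C)] \emph{The constant $\gamma$} \cite{BBH,Mi,HH}. If $w=x/|x|$ on
$\partial B_R$, then
$\int_{B_R}\frac12|\nabla w|^2+\frac14(1-|w|^2)^2\ge\pi\log R+\gamma$. The
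profile $f$ increases from $0$ to $1$, and $1-f(t)=O(t^{-2})$.

\item[(D)] \emph{Obstacle problem.} For $m<1$ one has $H_m\in W^{2,q}(\Omega)$
for all $q<\infty$, $H_m\le1$, and $-\Delta H_m+H_m=m\ind_{\omega(m)}$
\cite{KS}. Since $\Omega$ is convex, $\omega(m)$ is convex \cite{DM}, and $H_0$
has a unique minimum point $x_0$, which is nondegenerate \cite{CF}.
\end{itemize}

\subsection{Plan of the paper}

Part I concerns $W$ alone. Section~\ref{s:dens} introduces the density $g$,
Section~\ref{s:comp} proves a compactness statement, and Section~\ref{s:scr}
contains the random construction. In Part II we split the energy
(Section~\ref{s:split}), prove the lower bound (Section~\ref{s:lb}), and then
the upper bound and the two theorems (Section~\ref{s:ub}). The few estimates
needed on the obstacle problem are proved in the appendix.

\part{The renormalized energy}

\section{A nonnegative density for $W$}\label{s:dens}

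To a locally finite $\Lambda$ and a vector field $j$ we associate
\begin{gather*}
\ell=\dist(\cdot,\Lambda),\qquad \psi=\log_+\frac1\ell,\qquad
s(x)=\sum_{z\in\Lambda}\frac{\ind_{|x-z|<1}}{|x-z|^{3/2}},\qquad
D(x)=\frac12\sideset{}{'}\sum_{z\in\Lambda}\frac{\ind_{|x-z|<1}}{|x-z|^2},\\
E=j+\np\psi,\qquad g=\tfrac12|E|^2+D .
\end{gather*}
The prime means that one point nearest to $x$ is omitted. The definitions make
sense for points with multiplicities, and $D$ is locally integrable exactly
when all multiplicities are one. We write $\psi_\Lambda$, $s_\Lambda$,
$D_\Lambda$ when the set has to be specified.

The function $s$ serves as a majorant. Each of its terms has integral $4\pi$,
and since $|\nabla\psi|=\ell^{-1}\ind_{\ell<1}$,
\begin{equation}\label{maj}
\psi\le s,\qquad |\nabla\psi|^{3/2}\le s,\qquad
(1+\psi)^2(1+|\nabla\psi|)\ind_{\ell<1}\le Cs,\qquad |j|\le1+g+s .
\end{equation}
We will often use that a nonnegative function of $\ell(x)$ is at most the sum
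over $z\in\Lambda$ of the same function of $|x-z|$.

For $0<\eta<1$ let $\psi_\eta=\min(\psi,|\log\eta|)$ and
$\Theta_\eta(x)=\frac12\sum_z|x-z|^{-2}\ind_{\eta<|x-z|<1}$. Then
$\frac12|\nabla\psi_\eta|^2+D\ge\Theta_\eta$, with equality if the points are
more than $2\eta$ apart. Thus any vector field $k$ satisfies
\begin{equation}\label{square}
\tfrac12|k|^2\le\tfrac12|k+\np\psi_\eta|^2+D-k\cdot\np\psi_\eta-\Theta_\eta ,
\end{equation}
\emph{with equality if the points are more than $2\eta$ apart}. All our energy
computations come from this relation.

\begin{lem}\label{l:loc}
Let $j\in\cA_m$, and let $\chi\ge0$ be Lipschitz with compact support. With $C$
depending only on $m$ and on a bound for $\chi+|\nabla\chi|$,
\begin{gather}
\Big|W(j,\chi)-\int\chi(g-m\psi)\Big|\le C\int_{\supp\nabla\chi+B_1}(g+s),
\label{Wa}\\
W(j,\chi)\ge\frac12\int\chi g-C\int_{\supp\chi+B_1}s .\label{Wb}
\end{gather}
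\end{lem}

\begin{proof}
Testing \eqref{Am} with $\chi\psi_\eta$ gives
\[
-\int\chi j\cdot\np\psi_\eta=2\pi|\log\eta|\sum_z\chi(z)-m\int\chi\psi_\eta
+\int\psi_\eta\,j\cdot\np\chi .
\]
Take $k=j\ind_{\ell>\eta}$ in \eqref{square}, where equality holds on
$\supp\chi$ for small $\eta$. Multiply by $\chi$, integrate, and let
$\eta\to0$. The terms in $\log\eta$ cancel and we get
\begin{equation}\label{Wexact}
W(j,\chi)=\int\chi(g-m\psi)+\int\psi\,j\cdot\np\chi
-\frac12\sum_z\int_{B(z,1)}\frac{\chi(x)-\chi(z)}{|x-z|^2}\,dx .
\end{equation}
The last sum is bounded by $C\int_{\supp\nabla\chi+B_1}s$, and
$\psi|j|\le C(g+s)$ by \eqref{maj}. This proves \eqref{Wa}.

For \eqref{Wb}, let $w=\psi\min(\chi,\ell)$. It lies in $W^{1,q}$ for all
$q<\infty$ and vanishes on $\Lambda$, so $\int j\cdot\np w=m\int w\ge0$. The
field $V=\psi\nabla\chi-\nabla w$ equals $-\chi\nabla\psi$ where $\chi<\ell$,
and $\psi\nabla\chi-\psi\nabla\ell-\ell\nabla\psi$ elsewhere. Hence
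$|V|\le C(1+\psi)\min(1,\sqrt{\chi/\ell})\ind_{\ell<1}$, and by \eqref{maj}
\[
\int\psi\,j\cdot\np\chi\ge-\int(|E|+|\nabla\psi|)|V|
\ge-\frac14\int\chi|E|^2-C\int_{\supp\chi}s .
\]
It remains to insert this in \eqref{Wexact}.
\end{proof}

By \eqref{reg}, $B_{R/C}\subset U_R\subset B_{CR}$ for large $R$. Moreover, for
each $t$, the $t$-neighborhood of $\partial U_R$ lies in a \emph{shell}
$U_{R+C_t}\setminus U_{R-C_t}$, whose area is $o(|U_R|)$.

\begin{pro}\label{p:stat}
Let $P$ be stationary and concentrated on $\cA_m$. Then
$\cW(P):=\int W_U\,dP$ is well defined in $[-2m^2,+\infty]$ and depends neither
on $U$ nor on the cutoffs. It is finite if and only if $\EE g(0)<\infty$. In
that case $\Lambda$ has intensity $m/2\pi$ and
\[
\cW(P)=\EE g(0)-m\,\EE\psi(0).
\]
\end{pro}

\begin{proof}
Let $\langle g\rangle$, $\langle\psi\rangle$, $\langle s\rangle$ be the limits
of the averages over $U_R$, given by (A). They do not depend on $U$, and
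$\langle\psi\rangle\le\langle s\rangle<\infty$ by the growth condition in
\eqref{Am}. Where $\langle g\rangle=\infty$, \eqref{Wb} gives $W_U=\infty$.
Where $\langle g\rangle<\infty$, the integral of $g+s$ over a shell is
$o(|U_R|)$, so \eqref{Wa} gives $W_U=\langle g\rangle-m\langle\psi\rangle$.

On any invariant event on which $\langle g+s\rangle$ is bounded, $j(x)$ is
integrable by \eqref{maj}, and its mean does not depend on $x$. So
$\curl j=\nu_\Lambda-m$ has mean zero there. Consequently, on
$\{\langle g\rangle<\infty\}$ the conditional intensity is $m/2\pi$ and
$\langle s\rangle=2m$. Thus $\langle g\rangle-2m^2\le W_U\le\langle g\rangle$
almost surely, and all the assertions follow.
\end{proof}

\section{Compactness, and the infimum of $W$}\label{s:comp}

We denote by $P[j,\cO]$ the law of $j(x+\cdot)$ for $x$ uniform in $\cO$. Say
that bounded sets $\cO_k$ are \emph{thick} if
$|\{x\in\cO_k:\dist(x,\cO_k^c)\le t\}|=o(|\cO_k|)$ for every $t$. For thick
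sets, any limit of $P[j_k,\cO_k]$ is stationary. Such a limit is unaffected by
each of the following \emph{harmless changes}:
\begin{itemize}
\item[-] modifying $\cO_k$ by a set of area $o(|\cO_k|)$;
\item[-] adding to $j_k$ a field $V_k$ with $\int_{\cO_k}|V_k|^p=o(|\cO_k|)$;
\item[-] dilating by a factor that tends to $1$.
\end{itemize}
The second follows from Fubini's theorem and Markov's inequality, the third
from the joint continuity of $(t,j)\mapsto tj(t\,\cdot)$.

Fix a smooth radial probability density $\phi$ supported in $B_1$. Let
$\phi_t=t^{-2}\phi(\cdot/t)$ and
$\Phi_t=\frac1{2\pi}(\log|\cdot|-\phi_t*\log|\cdot|)$. By Newton's theorem,
\begin{equation}\label{Phi}
\Delta\Phi_t=\delta_0-\phi_t,\qquad \Phi_t=0\ \text{ outside }B_t,\qquad
|\nabla\Phi_t(x)|\le\frac1{2\pi|x|}.
\end{equation}

\begin{pro}\label{p:comp}
Let $\cO_k$ be thick open sets, $j_k\in\Lp$, and $\Lambda_k$ locally finite,
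with $\int_{\cO_k}(g_k+s_k)\le C|\cO_k|$. Assume that in $\cO_k$
\[
\dv j_k=\dv V_k,\qquad \curl j_k=\nu_{\Lambda_k}-m+\sigma_k+\curl V_k',
\]
where $|\sigma_k|(\cO_k)+\int_{\cO_k}(|V_k|^p+|V_k'|^p)=o(|\cO_k|)$. Then a
subsequence of $P[j_k,\cO_k]$ converges to a stationary $P$ concentrated on
$\cA_m$, and
\[
\cW(P)\le\liminf_{k\to\infty}\frac1{|\cO_k|}\int_{\cO_k}(g_k-m\psi_k).
\]
\end{pro}

\begin{proof}
Let $x$ be uniform in $\cO_k$ and fix $t$. With probability tending to one,
$B(x,t+2)\subset\cO_k$. By Fubini's theorem and \eqref{maj}, the masses of
$\nu_{\Lambda_k}$ and $|j_k|$ in $B(x,t+1)$ are bounded in probability, while
the norms there of $\sigma_k$, $V_k$, $V_k'$ tend to zero in probability. By
\eqref{Phi},
\[
j_k=\phi*j_k+\nabla\Phi_1*\dv j_k+\np\Phi_1*\curl j_k .
\]
Convolution with $\phi$ or $\nabla\Phi_1$, which are in $L^p$, maps bounded
sets of measures on $B_{t+1}$ to relatively compact subsets of $L^p(B_t)$.
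Convolution with $\nabla^2\Phi_1$ is bounded on $L^p$, by the
Calder\'on-Zygmund inequality. Hence the pairs $(j_k,\nu_{\Lambda_k})$,
translated by $x$, are tight for the product of the $\Lp$ and vague topologies.

Take a subsequence that realizes the $\liminf$ and converges in law. The limit
$(j,\nu_\Lambda)$ is stationary and satisfies the two equations in \eqref{Am},
possibly with multiple points. When counting measures converge vaguely,
$\nabla\psi$, $D$ and $s$ converge almost everywhere. By Fatou's lemma,
$\int_{B_1}g$ and $\int_{B_1}s$ are therefore lower semicontinuous functions of
the pair. Discarding the $x$ within distance $1$ of $\cO_k^c$, we obtain
\[
\EE g(0)\le\liminf_k\frac1{|\cO_k|}\int_{\cO_k}g_k,\qquad \EE s(0)<\infty .
\]
The first bound excludes multiple points, and the second, with (A), gives the
growth condition in \eqref{Am}. Finally $\psi(0)\in[0,\infty]$ is a continuous
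function of $\nu_\Lambda$ and $\psi_k^2\le Cs_k$, so
$|\cO_k|^{-1}\int_{\cO_k}\psi_k\to\EE\psi(0)$. We conclude with
Proposition~\ref{p:stat}.
\end{proof}

\begin{coro}\label{c:inf}
For every regular $U$, $\inf_{\cA_m}W_U=\inf_P\cW(P)$, where $P$ ranges over
the stationary probabilities concentrated on $\cA_m$. This number is finite.
\end{coro}

\begin{proof}
The inequality $\le$ is clear. Let $j\in\cA_m$ with $W_U(j)<\infty$. By
\eqref{Wb} and \eqref{Am}, $\int_{B_R}(g+s)\le CR^2$ for large $R$. By the
pigeonhole principle there are $R_k\to\infty$ for which the corresponding
shells contribute only $O(R_k)$ to this integral. Then \eqref{Wa} gives
$\limsup_k|U_{R_k}|^{-1}\int_{U_{R_k}}(g-m\psi)\le W_U(j)$, and
Proposition~\ref{p:comp}, with $\cO_k=U_{R_k}$, yields $P$ with
$\cW(P)\le W_U(j)$. The infimum is at least $-2m^2$, and a periodic field shows
that it is not $+\infty$.
\end{proof}

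\section{Screening by random points}\label{s:scr}

\begin{pro}\label{p:scr}
Let $P$ be stationary and concentrated on $\cA_m$, with $\cW(P)<\infty$.
Consider integers $N\to\infty$, numbers $\alpha\to0$, and compact convex sets
$\omega$ such that
\[
\bar m|\omega|=2\pi N,\qquad \diam\omega\le C\sqrt N,\qquad
\text{where }\ \bar m=(1+\kappa)m,\quad\kappa=\log^{-2}N .
\]
There exist sets $\Lambda\subset\omega$ of $N$ points and fields $J$ on $\R^2$
with $\curl J=\nu_\Lambda-\bar m\ind_\omega$, such that $P[J,\omega]\to P$ and
the quantities associated with $(J,\Lambda)$ satisfy
\begin{equation}\label{scr}
\int_{\R^2}g-\bar m\int_\omega\psi\le|\omega|\,\cW(P)+o(N),\qquad
\sup_{|F|\le\alpha N}\int_F|E|^2=o(N).
\end{equation}
\end{pro}

\begin{proof}
\step{Step 1: Pasting}
Let $R=\kappa\sqrt N$. Consider the squares $Q$ of a grid of side $R$ such that
$Q+B_R\subset\omega$, and call $\omega^\sharp$ their union. By convexity
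$|\omega\setminus\omega^\sharp|\le CR\sqrt N=C\kappa N$, so the number of
squares is of order $\log^4N$. For each $Q$ draw an independent sample $j^Q$ of
$P$, with associated $\Lambda^Q,\psi^Q,s^Q,D^Q,E^Q,g^Q$. Set
\[
J_1=\sum_Q\ind_Qj^Q,\qquad X_Q=\Lambda^Q\cap Q,\qquad X=\bigcup_QX_Q .
\]
Almost surely $\Lambda^Q$ avoids $\partial Q$. We claim that the following
hold in probability, with $T=\alpha^{-1/4}$:
\begin{gather}
P[J_1,\omega]\to P,\quad \sum_Q\int_Qg^Q=|\omega|\,\EE g(0)+o(N),\quad
\sum_Q\int_Q\psi^Q=|\omega|\,\EE\psi(0)+o(N),\label{S1}\\
\sum_Q\int_Q|E^Q|^2\ind_{|E^Q|>T}=o(N),\qquad
\sum_Q\int_{\partial Q}|j^Q|^{4/3}\le N^{11/20},\label{S2}\\
\sum_Q\int_{\partial Q+B_1}(g^Q+s^Q)+\sum_{Q\ne Q'}\int s_{X_Q}s_{X_{Q'}}
+\sum_Q\int|\nabla\psi_{X_Q}-\ind_Q\nabla\psi^Q|^2=o(N).\label{S3}
\end{gather}
Indeed, \eqref{S1} is the weak law of large numbers for the averages over the
squares, which are independent and uniformly integrable. For its first
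assertion one tests against a countable convergence determining family of
bounded continuous functions, each depending only on the restriction to a ball.

The other two lines follow from Markov's inequality. By \eqref{maj},
$\EE|j(0)|^{4/3}<\infty$, and the total length of the $\partial Q$ is
$O(N/R)=O(\sqrt N\log^2N)$. This gives \eqref{S2}. Each sum in \eqref{S3} has
mean $O(N/R)$. For the second sum, use independence and
$\EE s_{X_Q}\le2m\ind_{Q+B_1}$. For the third, the integrand at $x$ is at most
$4\sum|x-z|^{-2}$, summed over the $z\in\Lambda^Q\cap B(x,1)$ that lie on the
other side of $\partial Q$, and
$\int_Q\int_{Q^c}|x-z|^{-2}\ind_{|x-z|<1}\le CR$.

We now fix realizations for which \eqref{S1}--\eqref{S3} hold.

\step{Step 2: Spreading the boundary charge}
We have $\curl J_1=\nu_X-m\ind_{\omega^\sharp}+\sigma$, where $\sigma$ is the
sum of the tangential traces of the $-j^Q$ on the $\partial Q$. Let
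$\beta=N^{1/3}$ and $J_2=-\np\Phi_\beta*\sigma$. For the part $\sigma_1$ of
$\sigma$ coming from one side of one square, \eqref{Phi} and Young's inequality
on a line give
\[
\int|\nabla\Phi_\beta*\sigma_1|^2
\le C\iint\log_+\frac{4\beta}{|x-y|}\,d|\sigma_1|(x)\,d|\sigma_1|(y)
\le C\beta^{1/2}\|\sigma_1\|_{L^{4/3}}^2\le CN^{\frac16+\frac{33}{40}} .
\]
The exponent is $119/120$ and there are $O(\log^4N)$ sides, so
$\int|J_2|^2=o(N)$. By H\"older's inequality $|\sigma|(\R^2)\le N^{11/20}$,
whence $|\phi_\beta*\sigma|\le CN^{11/20-2/3}\le\kappa m$. Therefore
\[
\curl(J_1+J_2)=\nu_X-\bar m\ind_\omega+\rho,\qquad
\rho:=\bar m\ind_\omega-m\ind_{\omega^\sharp}+\phi_\beta*\sigma\ \ge0 .
\]
The density $\rho$ is bounded, supported in $\omega$, and at most $2\kappa m$
on $\omega^\sharp$. Since $J_1+J_2$ has compact support, $\int\rho=2\pi n$ with
$n=N-\#X$. So $n$ is an integer, and $1\le n\le C\kappa N$.

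\step{Step 3: Filling at random}
Let $Y=\{y_1,\dots,y_n\}$ consist of independent points of law $\rho/(2\pi n)$.
With $K=\np\log|\cdot|$, put
\[
J_3=\sum_i\big(K(\cdot-y_i)-\EE K(\cdot-y_i)\big),\qquad
J=J_1+J_2+J_3,\qquad\Lambda=X\cup Y .
\]
Almost surely $\#\Lambda=N$, and $\curl J=\nu_\Lambda-\bar m\ind_\omega$. With
$K^>=K\ind_{B_1^c}$,
\[
E_3:=J_3+\sum_i\np\psi_{\{y_i\}}
=\sum_i\big(K^>(\cdot-y_i)-\EE K^>(\cdot-y_i)\big)
-\frac1{2\pi}(K\ind_{B_1})*\rho .
\]
For $y,y'\in\omega$ we have $\int|K^>(\cdot-y)-K^>(\cdot-y')|^2\le C\log N$.
Adding variances, we get $\EE\int|E_3|^2\le Cn\log N=o(N)$.

Let $\Lambda_a$ run over the pieces $X_Q$ and $\{y_i\}$ of $\Lambda$, and let
$I=\sum_{a\ne a'}s_{\Lambda_a}s_{\Lambda_{a'}}$. At almost every point,
$\nabla\psi$ is the longest of the vectors $\nabla\psi_{\Lambda_a}$, and
$D-\sum_aD_{\Lambda_a}$ is half the sum of the squared lengths of the others.
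Hence
\begin{equation}\label{pieces}
\Big|\nabla\psi-\sum_a\nabla\psi_{\Lambda_a}\Big|^2\le I,\qquad
D\le\sum_QD_{X_Q}+I .
\end{equation}
The function $\bar s=\EE s_Y$ is bounded, has integral $4\pi n$, and is at most
$C\kappa$ at distance more than $1$ from $(\omega^\sharp)^c$. By independence
and \eqref{S3},
\[
\EE\int I\le o(N)+2\int s_X\bar s+\int\bar s^2=o(N).
\]
We fix $Y$ with $\int(|E_3|^2+I)=o(N)$.

\step{Step 4: Conclusion}
We have
\[
E-\sum_Q\ind_QE^Q=\sum_Q\big(\np\psi_{X_Q}-\ind_Q\np\psi^Q\big)+J_2+E_3
+\Big(\np\psi-\sum_a\np\psi_{\Lambda_a}\Big).
\]
Each of the four terms on the right has $L^2$ norm $o(\sqrt N)$; in the first,
at most four summands overlap. With \eqref{S2} and $T^2\alpha\to0$, this gives
the second part of \eqref{scr}. The first part follows from \eqref{S1},
\eqref{S3}, \eqref{pieces} and Proposition~\ref{p:stat}, because
$D_{X_Q}\le D^Q\ind_{Q+B_1}$, and $\psi\ge\psi^Q$ on
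$Q\setminus(\partial Q+B_1)$.

Finally, as in \eqref{pieces},
$|\sum_i\nabla\psi_{\{y_i\}}|\le|\nabla\psi_Y|+\sqrt I$, and
$\int|\nabla\psi_Y|^p\le Cn$. So $\int_\omega|J_2+J_3|^p=o(N)$, which is a
harmless change, and $P[J,\omega]\to P$.
\end{proof}

\part{From Ginzburg-Landau to the renormalized energy}

\section{Splitting of the energy and blow-up}\label{s:split}

Let $N\in\{N_0^-,N_0^+\}$, and abbreviate $m=m_{\ep,N}$ and
$c=h(m-m_{\ep,N_0})$. The blown-up objects are
\[
\Omega'=\sqrt h\,\Omega,\qquad\omega'=\sqrt h\,\omega_{\ep,N},\qquad
\xi(x)=h-h_{\ep,N}(x/\sqrt h).
\]
Thus $m|\omega'|=2\pi N$, $\xi=0$ on $\partial\Omega'$, and $\xi=L/2-c$ on
$\omega'$. The next lemma is proved in the appendix.

\begin{lem}\label{l:obs}
As $\ep\to0$ we have $N\to\infty$, $m\to m_\lambda$, $N+L\le Ch$, and
\begin{gather}
h/L=o(N),\qquad |c|\le h/N_0=o(L),\qquad c(N-N_0)\ge0,\label{o1}\\
0\le\xi\le L/2-c,\qquad|\nabla\xi|\le C\sqrt L,\qquad
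\int_{\{\xi<t\}}|\nabla\xi|^2\le Cht\quad(t>0),\label{o2}\\
\diam\omega'\le C\sqrt N,\qquad 0\le G_\ep^N-G_\ep^{N_0}\le2\pi|c|.\label{o3}
\end{gather}
\end{lem}

In particular the convex sets $\omega'$ are thick, and
$\|h_{\ep,N}-h\|_{H^1}^2$ and $G_\ep^N$ are $O(hL)$. We will use constantly
that \emph{every error of size $O(h/L)$ is $o(N)$}.

Given $(u,A)$, define on $\Omega'$
\begin{gather*}
v(x)=u(x/\sqrt h),\qquad a(x)=h^{-1/2}(A-\np h_{\ep,N})(x/\sqrt h),\qquad
b=\curl a-m\ind_{\omega'},\\
e=e(v,a)=\frac12|\nabla_av|^2+\frac{(1-|v|^2)^2}{4\ep'^2},\qquad
j=j(v,a),\qquad\mu=\mu(v,a).
\end{gather*}
Since $\nabla\xi=0$ on $\omega'$, the field $j$ coincides there with the
blown-up current of $(u,A)$. So $P_\ep$ and $P[j,\omega']$ have the same
limits. We will also use the pointwise formula
\begin{equation}\label{jac}
\mu=2\big(i(\partial_1-ia_1)v,(\partial_2-ia_2)v\big)+(1-|v|^2)\curl a ,
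\end{equation}
which shows that $\mu=0$ almost everywhere on $\{|v|=1\}$.

The splitting formula of \cite{SS} reads
\begin{equation}\label{split}
G_\ep(u,A)-G_\ep^N=\int_{\Omega'}\Big(e+\frac h2b^2-\xi\mu
-\frac12(1-|v|^2)|\nabla\xi|^2\Big)-2\pi cN .
\end{equation}
To check it, let $A_1=A-\np h_{\ep,N}$ and expand the squares in
\[
\nabla_Au=\nabla_{A_1}u-iu\np h_{\ep,N},\qquad
\curl A-h=(\curl A_1-\mu_{\ep,N})+(h_{\ep,N}-h).
\]
After one integration by parts, the cross terms add up to
$\int(h_{\ep,N}-h)(\mu(u,A_1)-\mu_{\ep,N})$. Then use
$\int(h-h_{\ep,N})\mu_{\ep,N}=\pi NL-2\pi cN$ and rescale.

If $|u|\le1$ and $G_\ep(u,A)\le ChL$, the same two expansions, \eqref{o2} and
the Cauchy-Schwarz inequality give
\begin{equation}\label{apriori}
\int_{\Omega'}(e+hb^2)\le ChL,\qquad
\int_{\Omega'}(1-|v|^2)|\nabla\xi|^2\le C\ep'hL^{3/2}=o(N).
\end{equation}

\section{Lower bound}\label{s:lb}

Here we prove item 1 of Theorem~\ref{th2}. Its hypotheses imply
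$G_\ep(u,A)\le ChL$, so \eqref{apriori} holds for both values of $N$. We use
the parameters
\[
r=\ep'^{1/9}\ \ll\ \rho=\ep'^{1/10},\qquad \tau=L^{-3}.
\]
For fixed $\ep$, we may approximate $(u,A)$ in $H^1$ by a smooth pair with
$|u|\le1$. This changes the energy, the current in $L^2$ and the vorticity in
$H^{-1}$ as little as we wish. So we assume that $(u,A)$ is smooth. Of the
equation we retain only that $\dv j=\dv V_0$ in the interior of $\omega'$, with
$\|V_0\|_{L^2}\le1$.

\subsection{One vortex}

Estimates of the following kind are well known, see \cite{JSp,AP}. We include
a direct proof.

\begin{lem}\label{l:one}
Let $w\in C^1(\overline B_\rho,\mathbb C)$ with $|w|\le1$. Suppose that for all
$t\in(r,\rho)$ outside a set of measure $2r$, we have $|w|\ge1-\tau$ on
$\partial B_t$ and $\deg(w,\partial B_t)=1$. Then
$\int_{B_\rho}e(w,0)\ge\pi\log(\rho/\ep')+\gamma-o(1)$, uniformly in $w$.
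\end{lem}

\begin{proof}
Let $y(t)=\int_{B_t}e(w,0)-\pi\log(t/\ep')-\gamma$. On $[r,\rho]$ we have
trivially $y\ge-CL$ and $ty'\ge-\pi$. For a nonexceptional $t$, write
$w=\beta(\theta)e^{i(\theta+\varphi(\theta))}$ on $\partial B_t$, where
$\varphi$ is periodic. After multiplying $w$ by a constant phase, $\varphi$ has
mean zero. Put
\[
\Xi=\int_0^{2\pi}\big(\beta'^2+\varphi'^2+(t/\ep')^2(1-\beta)^2\big)\,d\theta .
\]
Since $\int\varphi'=0$ and $\beta\ge1-\tau$, we have
$ty'(t)\ge\Xi/4-2\pi\tau$.

Now extend $w|_{B_t}$ to $B_{2t}$ by
$(1-\vartheta(1-\beta))e^{i(\theta+\vartheta\varphi)}$, where
$\vartheta=2-|x|/t$. By Wirtinger's inequality and $t\ge\ep'$, the energy in
the annulus is at most $\pi\log2+C\Xi$. The extension equals $e^{i\theta}$ on
$\partial B_{2t}$, so (C) gives $y(t)\ge-C\Xi$.

Hence, for a universal $\alpha\in(0,1)$, we have $ty'+\alpha y\ge-2\pi\tau$ at
nonexceptional $t$, and $ty'+\alpha y\ge-CL$ at all $t$. Integrating
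$(t^\alpha y)'$ from $r$ to $\rho$ yields
$y(\rho)\ge-C\tau-CL(r/\rho)^\alpha=-o(1)$.
\end{proof}

\subsection{Localization and vortex balls}

\step{Cutting along a grid}
Take a grid of squares of side $L^8$. By averaging over its translates, we may
assume that the $L$-neighborhood of the grid lines meets $\Omega'$ in an area
at most $ChL^{-7}$. Call a square bad if the corresponding part of $\Omega$
carries more than $L^{30}$ of the energy $G_\ep(u,A)$. There are at most
$ChL^{-29}$ bad squares, and $\int_{Q\cap\Omega'}e\le CL^{30}$ for every other
square $Q$, by \eqref{o2}. Let $\Gamma$ be the union of the grid lines and the
bad squares, and $\Gamma^L$ its $L$-neighborhood. Then
$|\Gamma^L\cap\Omega'|\le ChL^{-7}$. Set
\[
Z=\{x\in\Omega':\dist(x,\Gamma\cup\partial\Omega')>L^{-5}\},\qquad
\zeta=\big(\min(\xi,\dist(\cdot,\Gamma))-L^{-4}\big)_+ .
\]
The set $Z$ does not depend on $N$. By \eqref{o2}, $\zeta$ has compact support
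in $Z$, $|\nabla\zeta|\le C\sqrt L$, and $0\le\zeta\le L/2-c$. Outside
$\Gamma^L$ we have $\xi-\zeta=\min(\xi,L^{-4})$. Therefore
$\|\xi-\zeta\|_{H^1(\Omega')}^2\le ChL^{-4}$, and by \eqref{apriori}
\begin{equation}\label{xizeta}
\Big|\int(\xi-\zeta)\mu\Big|\le\|\xi-\zeta\|_{H^1}
\big(\|j\|_{L^2}+\|\curl a\|_{L^2}\big)\le ChL^{-3/2}=o(N).
\end{equation}

\step{Removing the magnetic field from small discs}
Let $B\subset\Omega'$ be a disc of radius at most $\rho$ contained in a good
square. By \eqref{apriori}, $\|\curl a\|_{L^2(B)}\le C\sqrt L$. In the Coulomb
gauge on $B$ the potential thus has $L^2$ norm at most $C\rho\sqrt L$. If $w$
denotes $v$ in that gauge, then $w$ is $C^1$, has the same modulus and degrees
as $v$, and
\begin{equation}\label{gauge}
\int_Be=\int_Be(w,0)+O(\rho L^{16})=\int_Be(w,0)+o(1).
\end{equation}

\step{The balls}
Let $Q$ be a good square. In $Q\cap\Omega'$ we have
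$\int(1-|v|^2)|\nabla|v||\le C\ep'L^{30}$. By the coarea formula, $|v|$ has a
regular value $t\in(1-\tau,1-\tau/2)$ whose level set there has length at most
$C\ep'L^{36}$. Also, $\{|v|\le t\}$ has area at most $C\ep'^2L^{36}$ there. So
each point at distance at least $L^{-6}$ from $\partial(Q\cap\Omega')$ is the
center of a circle, of radius less than $L^{-6}/2$, on which $|v|>t$. If
$|v|\le t$ at that point, then it lies on or inside a closed level curve. All
such points can therefore be covered by finitely many discs of total radius
$r_0\le C\ep'L^{36}$.

Apply (B) to grow these discs to total radius $r$, and keep those that meet
$Z$. Doing this in every good square, we get disjoint discs $B_i$, with centers
$z_i$ and degrees $d_i=\deg(v,\partial B_i)$, none of which depends on $N$. We
have $|v|>1-\tau$ on each $\partial B_i$ and on $Z\setminus\bigcup B_i$. By (B),
\eqref{gauge} and \eqref{apriori},
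\begin{equation}\label{balls}
\int_{B_i}e\ge\Big(\frac89-o(1)\Big)\pi L|d_i|,\qquad
\sum_i|d_i|\le Ch,\qquad \Big|\bigcup_iB_i\Big|\le Chr^2 .
\end{equation}

\step{The Jacobian estimate}
This is a form of the estimate of \cite{JS} and \cite[Chapter 6]{book}. Let
$\tilde v=v/\max(|v|,1-\tau)$ and $\tilde\mu=\mu(\tilde v,a)$. Then
$\mu-\tilde\mu=\curl V_1$, where $V_1=j-j(\tilde v,a)$ satisfies
$|V_1|\le C\tau|j|$. By \eqref{jac}, $\tilde\mu$ vanishes in
$Z\setminus\bigcup B_i$ and $|\tilde\mu|\le Ce+|\curl a|$. By Stokes' formula,
$\int_{B_i}\tilde\mu=2\pi d_i$.

By Morrey's inequality and duality, the measure
$\tilde\mu\ind_{B_i}-2\pi d_i\delta_{z_i}$, which has integral zero, is the
curl of a field supported in $B_i$. The $L^p$ norm of this field is at most
$Cr^{2/p-1}\int_{B_i}|\tilde\mu|$, and so its $L^1$ norm is at most
$Cr\int_{B_i}|\tilde\mu|$. Call $V_2$ the sum of these fields. Since
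$\int_{B_i}|\tilde\mu|\le CL^{30}$ and $\int_{\Omega'}|\tilde\mu|\le ChL$, we
obtain
\begin{equation}\label{JE}
\begin{gathered}
\mu=2\pi\sum_id_i\delta_{z_i}+\curl(V_1+V_2)\quad\text{in }Z,\\
\int|V_1|^2\le C\tau^2hL,\qquad\int|V_2|\le CrhL,\qquad\int|V_2|^p=o(N).
\end{gathered}
\end{equation}
In particular, if $F$ has compact support in $Z$, $|\nabla F|\le1/\rho$ and
$\int|\nabla F|^2\le ChL$, then
\begin{equation}\label{test}
\int F\mu=\int F\curl a-\int j\cdot\np F=2\pi\sum_id_iF(z_i)+o(N).
\end{equation}

\step{Choice of $N$}
As in \cite{SS}, take $N=N_0^+$ if $\sum d_i\ge N_0^+$, and $N=N_0^-$
otherwise. By \eqref{o1}, $cN\le c\sum d_i$. Combining \eqref{split},
\eqref{apriori}, \eqref{xizeta} and \eqref{test} with $F=\zeta$, we arrive at
\begin{equation}\label{start}
G_\ep(u,A)-G_\ep^N\ge\int_{\Omega'}\Big(e+\frac h2b^2\Big)
-2\pi\sum_id_i\big(\zeta(z_i)+c\big)-o(N).
\end{equation}

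\subsection{Completing the square}

Let $\Lambda$ be a maximal subset of $\{z_i:d_i>0,\ \zeta(z_i)\ge L/4\}$ whose
points are at least $4\rho$ apart, and set
\[
n=\#\Lambda,\qquad n'=\sum_i|d_i|-n .
\]
Call $z\in\Lambda$ \emph{isolated} if $\sum_{z_i\in B(z,2\rho)}|d_i|=1$. The
open discs $B(z,2\rho)$ are disjoint, so at most $n'$ points of $\Lambda$ are
not isolated. Let $S$ be the union of all the $B_i$ and of the discs
$B(z,\rho)$ with $z$ isolated. Then $|S|\le Ch\rho^2$.

With $\psi=\psi_\Lambda$, define
\[
E=j\ind_{S^c}+\np\psi_\rho,\qquad j^*=E-\np\psi,\qquad g=\tfrac12|E|^2+D .
\]
These are the quantities of Section~\ref{s:dens} for the pair $(j^*,\Lambda)$.
By H\"older's inequality and \eqref{apriori},
\begin{equation}\label{cores}
\int_S|j|=o(N),\qquad \int_S|j|^p=o(N),\qquad\int|j-j^*|^p=o(N).
\end{equation}

Since $|j|\le|\nabla_av|$, we have $\int e\ge\int_Se+\frac12\int_{S^c}|j|^2$.
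We apply \eqref{square}, which is now an equality, with $k=j\ind_{S^c}$ and
$\eta=\rho$. Here $\int\Theta_\rho=\pi nL/10$, and $F=\psi_\rho$ is allowed in
\eqref{test}. Moreover $\nabla\psi_\rho=0$ in the discs $B(z,\rho)$, so that
$\int_S|j||\nabla\psi_\rho|\le C(r/\rho)h\sqrt L=o(N)$. Thus
\[
\frac12\int_{S^c}|j|^2=\int g+2\pi\sum_id_i\psi_\rho(z_i)
-\int\psi_\rho\curl a-\frac{\pi L}{10}n+o(N).
\]
Inserting this in \eqref{start}, we get
\begin{gather}
G_\ep(u,A)-G_\ep^N\ge\int\Big(g+\frac h2b^2\Big)-\int\psi_\rho\curl a
+\Sigma-o(N),\label{main0}\\
\text{where}\quad\Sigma=\int_Se+2\pi\sum_id_i(\psi_\rho-\zeta-c)(z_i)
-\frac{\pi L}{10}n .\notag
\end{gather}

To estimate $\Sigma$, regard $B_i$ as $|d_i|$ unit vortices located at $z_i$.
Mark one unit at each point of $\Lambda$ and charge it with the term
$-\pi L/10$. There remain $n'$ unmarked units. Recall that
$0\le\psi_\rho\le L/10$ and $-o(L)\le\zeta+c\le L/2$.

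If $z\in\Lambda$ is isolated, the circles $\partial B(z,t)$, $r<t<\rho$, that
avoid the $B_i$ have degree one, and the other radii form a set of measure at
most $2r$. By Lemma~\ref{l:one} and \eqref{gauge}, the contribution of $z$ to
$\Sigma$ is at least
\[
\frac{9\pi L}{10}+\gamma-o(1)+2\pi\Big(\frac L{10}-\frac L2\Big)
-\frac{\pi L}{10}=\gamma-o(1).
\]
Every other unit belongs to a disc $B_i$ disjoint from these discs $B(z,\rho)$,
and we use \eqref{balls} for it. Up to $o(L)$, its contribution is at least
$\pi L$ times the number in the following table.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l}
\text{marked, not isolated}&\frac89+\frac15-1-\frac1{10}=-\frac1{90}\\
\text{unmarked, positive, }\zeta\ge L/4&\frac89+\frac15-1=\frac8{90}\\
\text{positive, }\zeta<L/4&\frac89-\frac12>\frac8{90}\\
\text{negative}&\frac89-\frac15>\frac8{90}
\end{array}
\]
In the second line we used the maximality of $\Lambda$, which gives
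$\psi_\rho\ge L/10-\log4$ at such a unit. The first line occurs at most $n'$
times, and $7\pi/90>1/5$. Hence $\Sigma\ge(\gamma-o(1))n+Ln'/5$.

Let
\[
\cE=\int_{\Omega'}\Big(g+\frac h2b^2\Big)+\frac{Ln'}5\ \ge0 .
\]
Since $\int\psi^2\le Cn$, we have $|\int\psi_\rho b|\le C\sqrt{n\cE/h}$, and
\eqref{main0} becomes
\begin{equation}\label{main1}
G_\ep(u,A)-G_\ep^N\ge\cE-m\int_{\omega'}\psi+\gamma n-o(N+n+\cE).
\end{equation}

\subsection{Proof of item 1 of Theorem~\ref{th2}}

\step{Step 1: Counting the vortices}
Apply \eqref{test} to $F=\min(1,4\zeta/L)$. This function equals $1$ on
$\Lambda$ and on $\omega'\setminus\Gamma^L$. It satisfies
$|\nabla F|\le CL^{-1/2}$, so $\int|\nabla F|^2\le Ch/L=o(N)$. Writing
$j=E-\np\psi_\rho+j\ind_S$ and using \eqref{cores}, we find
\begin{gather*}
\sum_id_iF(z_i)=n+O(\cE/L),\qquad\int F\curl a=2\pi N+o(N)+O(\sqrt\cE),\\
\Big|\int j\cdot\np F\Big|\le o(\sqrt N)\sqrt\cE+CL^{-1/2}n+o(N).
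\end{gather*}
Therefore $n=N+o(N+n+\cE)$. In \eqref{main1} the left-hand side is at most
$CN$, and $\int\psi\le Cn$. It follows that $\cE\le CN$, that $n=N+o(N)$, and
that
\begin{equation}\label{main2}
G_\ep(u,A)\ge G_\ep^N+\int_{\omega'}(g-m_\lambda\psi)+\gamma N-o(N).
\end{equation}

\step{Step 2: Passing to the limit}
Let $\cO$ be the interior of $\omega'\cap Z$. These sets are thick, and
$|\omega'\setminus\cO|=o(N)$. So $|\cO|\sim2\pi N/m_\lambda$ and, by the
Cauchy-Schwarz inequality, $\int_{\omega'\setminus\cO}\psi=o(N)$. By \eqref{JE}
we have in $\cO$
\[
\dv j^*=\dv(V_0+j^*-j),\qquad
\curl j^*=\nu_\Lambda-m_\lambda+\sigma+\curl(V_1+V_2+j^*-j),
\]
where $\sigma=2\pi\sum d_i\delta_{z_i}-\nu_\Lambda-b+m_\lambda-m$. As
$n'\le CN/L$ and $\int b^2\le CN/h\le C$, we have $|\sigma|(\cO)=o(N)$. In view
of \eqref{JE} and \eqref{cores}, Proposition~\ref{p:comp} applies to
$(j^*,\Lambda)$ in $\cO$. The laws $P[j^*,\cO]$ differ from $P_\ep$ by harmless
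changes. So $P_\ep\to P$ along a subsequence, with $P$ stationary and
concentrated on $\cA_{m_\lambda}$, and \eqref{main2} gives \eqref{lb}.

\step{Step 3: Fluctuations of the vorticity}
With $A_1$ as in Section~\ref{s:split},
\[
\mu(u,A)-\mu_{\ep,N}=\curl\big(j(u,A_1)+(1-|u|^2)\np h_{\ep,N}\big)
+(\curl A_1-\mu_{\ep,N}).
\]
The last term and $(1-|u|^2)\np h_{\ep,N}$ are $O(\sqrt N)$ in $L^2(\Omega)$,
by $\cE\le CN$ and \eqref{apriori}. The field $j(u,A_1)$ is the blow-down of
$E+(j\ind_S-\np\psi_\rho)$. The $L^2$ norm of $E$ is $O(\sqrt N)$ and is
invariant under this scaling. The $L^p$ norm of the remainder is $O(N^{1/p})$
and gets multiplied by $h^{1/2-1/p}\le CN^{1/2-1/p}$. This proves
\eqref{fluct}.\qed

\section{Upper bound and proof of the theorems}\label{s:ub}

\subsection{Proof of item 2 of Theorem~\ref{th2}}

If $\cW(P)=\infty$, only the convergence $P_\ep\to P$ is at stake. Its analogue
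in \eqref{S1} did not use finite energy, and $j(1,A)=-A$. So it suffices to
take $u=1$, and for $-A$ a smooth $L^p$ approximation of the blown-down field
$J_1$. We now assume $\cW(P)<\infty$.

Let $\bar m=(1+\log^{-2}N)m_\lambda$. Dilate the blown-up coordinates once
more, by the factor $(m/\bar m)^{1/2}=1+o(1)$, and keep the names $\Omega'$,
$\omega'$, $\xi$, $\ep'$. This is a harmless change, after which
$\bar m|\omega'|=2\pi N$ and $|\log\ep'|=L+o(1)$. Choose $a$ with
$\curl a=\bar m\ind_{\omega'}$. Then the term $b^2$ disappears from
\eqref{split}, and the other terms are scale invariant.

Take $(J,\Lambda)$ from Proposition~\ref{p:scr}, with $\omega=\omega'$ and
$\alpha=\ep'$. Since $\curl(J+a)=\nu_\Lambda$, there is a phase $\varphi$,
defined modulo $2\pi$, with $\nabla\varphi=J+a$. For fixed $M>1$ let
\[
\eta=M\ep',\qquad f_M(t)=\frac{f(\min(t,M))}{f(M)},\qquad
v=f_M(\ell/\ep')\,e^{i\varphi} .
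\]
Then $j(v,a)=|v|^2J$. By \eqref{scr}, $\int_{\{\ell<\eta\}}|E|^2=o(N)$. Hence
$\int_{\{\ell<\eta\}}|J|^p=o(N)$, and $P_\ep\to P$.

To estimate the energy away from the cores, use \eqref{square} with
$k=J\ind_{\ell>\eta}$. We have $\int\Theta_\eta=\pi N|\log\eta|$ and
$-\int J\cdot\np\psi_\eta=2\pi N|\log\eta|-\bar m\int_{\omega'}\psi_\eta$. Also
$\int(\psi-\psi_\eta)\le CN\eta^2$. So \eqref{scr} gives
\[
\int_{\{\ell>\eta\}}e=\frac12\int_{\{\ell>\eta\}}|J|^2
\le\pi N|\log\eta|+|\omega'|\,\cW(P)+o(N).
\]
In the cores, write $J=E-\np\psi$. The terms of $e$ that do not contain $E$
form a nonnegative function of $\ell$. Their integral is thus at most $N$ times
the energy of the profile $f_M$ in $B_M$, and that energy is at most
$\pi\log M+\gamma+o_M(1)$ by \eqref{gamma} and (C). The terms that contain $E$
contribute $o(N)$, by the Cauchy-Schwarz inequality. Altogether $v\in
H^1(\Omega')$ and
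\[
\int e\le\pi NL+N\Big(\frac{2\pi}{m_\lambda}\cW(P)+\gamma+o_M(1)+o(1)\Big).
\]

By \eqref{jac}, $\mu$ is supported in $\{\ell\le\eta\}$ and
$\int|\mu|\le CNL$. By \eqref{o2} this set is contained in $\Omega'$, and
$\xi=L/2-c+O(\eta\sqrt L)$ on it. Since $\int\mu=2\pi N$, we get
$\int\xi\mu+2\pi cN=\pi NL+o(N)$. Now \eqref{split} gives \eqref{ub}, on
letting $M\to\infty$ slowly enough.\qed

\subsection{Proof of item 3 of Theorem~\ref{th2} and of Theorem~\ref{th1}}

Minimizers satisfy $|u|\le1$ and the second Ginzburg-Landau equation
\cite[Chapter 3]{book}. Let $P'$ be any stationary probability concentrated on
$\cA_{m_\lambda}$ with $\cW(P')<\infty$; there is one by
Corollary~\ref{c:inf}. Item 2, applied with both values of $N$, gives
\[
\min G_\ep\le\min_\pm G_\ep^{N_0^\pm}
+N_0\Big(\frac{2\pi}{m_\lambda}\cW(P')+\gamma+o(1)\Big).
\]
So item 1 applies. Comparing with \eqref{lb}, we find $\cW(P)\le\cW(P')$ for
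every such $P'$. By Corollary~\ref{c:inf},
$\int W_U\,dP=\inf_{\cA_{m_\lambda}}W_U$. Hence $P$-almost every $j$ attains
this infimum. The choice $P'=P$ gives equality in \eqref{lb}, as well as
$G_\ep^N=\min_\pm G_\ep^{N_0^\pm}+o(N)$.

Under the hypotheses of Theorem~\ref{th1}, the sets $\omega(m)$ are nested and
their area is continuous in $m$ (see the appendix). Thus
$|\omega_{\ep,N}\triangle\omega(m_\lambda)|\to0$, which is a harmless change,
and $2\pi N\sim hm_\lambda|\omega(m_\lambda)|$. By \eqref{o1} and \eqref{o3},
$G_\ep^N-G_\ep^{N_0}=O(1)$. Theorem~\ref{th1} now follows from item 3.\qed

\appendix
\section{Estimates on the obstacle problem}

We prove Lemma~\ref{l:obs}. For $m\le m'$, the comparison principle gives
$H_m\le H_{m'}\le H_m+m'-m$. So the sets $\omega(m)$ increase with $m$. By the
equation in (D), $m\ind_{\omega(m)}$ is weakly continuous in $m$, and it
vanishes almost everywhere exactly when $m\le\min H_0$. Hence
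$m\mapsto m|\omega(m)|$ is an increasing homeomorphism from $[\min H_0,1]$ onto
$[0,|\Omega|]$, and $m_{\ep,N}$ is well defined.

The Dirichlet Green function $\mathcal G$ of $-\Delta+1$ in $\Omega$ satisfies
$0\le\mathcal G\le C\log(C/|x-y|)$ and $|\nabla_x\mathcal G|\le C/|x-y|$. Since
$H_m-H_0=m\int_{\omega(m)}\mathcal G(\cdot,y)\,dy$,
\begin{equation}\label{green}
0\le H_m-H_0\le C|\omega(m)|\log\frac C{|\omega(m)|},\qquad
|\nabla(H_m-H_0)|\le C|\omega(m)|^{1/2}.
\end{equation}

\step{Proof of \eqref{o1}}
The bounds $N+L\le Ch$ and the limit $m_{\ep,N_0}\to m_\lambda$ are immediate
from the definitions. Suppose that $N_0$ stays bounded along a subsequence.
Then $|\omega_{\ep,N_0}|\le C/h$, and \eqref{green} at $x_0$ gives
\[
h-\lambda_\Omega\lep\le h-\lambda_\Omega L
=2\lambda_\Omega h\,(m_{\ep,N_0}-\min H_0)\le C\log h .
\]
This forces $h\le C\lep$ and contradicts \eqref{range}. So $N_0\to\infty$.

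If $h\le2\lambda_\Omega L$, then $h/L$ is bounded. Otherwise $m_{\ep,N_0}$ stays
away from $\min H_0$, so $N_0\ge h/C$. In both cases $h/L=o(N_0)$. By
monotonicity, $m_{\ep,N}/m_{\ep,N_0}$ lies between $1$ and $N/N_0$. This gives
the sign of $c$, the bound $|c|\le h/N_0$, and $m_{\ep,N}\to m_\lambda$.

\step{Proof of \eqref{o2}}
We have $0\le1-H_m\le1-m$ and $0\le\Delta H_m\le1$. The interpolation
inequality $\|\nabla w\|_\infty^2\le C\|w\|_\infty\|\Delta w\|_\infty$, valid
for $w$ vanishing on $\partial\Omega$ \cite[Lemma A.2]{BBH1}, gives
$|\nabla\xi|^2\le Ch(1-m)\le CL$. Testing $0\le-\Delta\xi\le1$ with
$\min(\xi,t)$ gives the last bound.

\step{Proof of \eqref{o3}}
The bound on the diameter amounts to $\diam\omega(m)\le C|\omega(m)|^{1/2}$,
and only small $|\omega(m)|$ need be considered. Then $m$ is close to
$\min H_0$, so $\omega(m)\subset\{H_0\le m\}$ is close to $x_0$. For
$x\in\omega(m)$ we have $\nabla H_m(x)=0$. Nondegeneracy and \eqref{green} give
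$|x-x_0|\le C|\nabla H_0(x)|\le C|\omega(m)|^{1/2}$.

Finally let $w\in h+H_0^1(\Omega)$ be such that $-\Delta w+w$ is a measure, of
total variation $2\pi N'$. Expand $\|w-h\|_{H^1}^2$ around $h_{\ep,N}$. Using
$0\le h-h_{\ep,N}\le L/2-c$, with equality on the right on $\omega_{\ep,N}$, we
obtain
\begin{equation}\label{convex}
\pi N'L+\tfrac12\|w-h\|_{H^1}^2\ge G_\ep^N+2\pi c(N'-N)
+\tfrac12\|w-h_{\ep,N}\|_{H^1}^2 .
\end{equation}
This also holds for $N=N_0$, with $c=0$. Thus $h_{\ep,N_0}$ is the unique
minimizer of the left-hand side, and $h_{\ep,N}$ is its unique minimizer under
the constraint $N'=N$; these are the definitions used in \cite{SS}. In
particular $G_\ep^N\ge G_\ep^{N_0}$. Taking $w=h_{\ep,N_0}$ in \eqref{convex}
gives $G_\ep^N-G_\ep^{N_0}\le2\pi|c|$.\qed

\end{document}
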